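# Undecidability of Path Query Determinacy over Unlabeled Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study view determinacy on directed graphs without edge labels. The query asks for the pairs of nodes joined by a walk of length $n$, and each view asks for the pairs joined by a walk whose length lies in a given finite set. Francis showed that determinacy is decidable when $n$ is large relative to the views, and the general case has remained open. We prove that it is undecidable, both over finite and over arbitrary databases, even if each view contains at most eight lengths. Earlier undecidability results for regular path queries used several edge labels and a query that is a union of paths; we remove both requirements. The proof translates the productions of a context-free grammar into views and shows that all unintended consequences of these views can be satisfied without affecting the query. We also show that finite and unrestricted determinacy differ in this setting.

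## 1 Introduction

Views are the usual means by which a database exposes part of its content. A set of views *determines* a query if any two databases with the same views give the same answer to the query [13]. This property says when a query can be answered from cached data, and when published data discloses the answer to a private query. It comes in a *finite* and an *unrestricted* version, according to whether infinite databases are admitted.

Determinacy is undecidable for conjunctive queries [9, 10] and for regular path queries [7], the navigational queries of graph databases. Yet Afrati [1] showed that it is decidable when the query and each view is a single path. Two works have narrowed this gap.

Francis [4] considered graphs with one edge label, a single path as the query, and unions of paths as views. He gave an algorithm for all queries longer than an explicit bound that depends on the views. From the other side, Głuch, Marcinkowski, and Ostropolski-Nalewaja [8] proved undecidability when the query and the views are finite unions of paths over many labels. They point out that Francis's case is understood only approximately [8, §1.1]. To our knowledge, its decidability has been open since.

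| Query | Views | Edge labels | Determinacy |
|---|---|---|---|
| path | paths | several | decidable [1] |
| sufficiently long path | unions of paths | one | decidable [4] |
| regular path query | regular path queries | several | undecidable [7] |
| finite union of paths | finite unions of paths | several | undecidable [8] |
| path | finite unions of paths | one | **undecidable (Theorem 1)** |

*Figure 1. Determinacy for path queries.*

We settle this case. With one edge label, a path is just a positive integer and a view is a finite set of positive integers.

**Theorem 1.** *Given a finite set $\mathcal V$ of views and an integer $n$, it is $\Sigma^0_1$-complete to decide whether $\mathcal V$ determines $n$, and $\Pi^0_1$-complete to decide whether $\mathcal V$ finitely determines $n$. No decidable set contains all determined instances and omits all instances that are not finitely determined. This holds even if every view has at most eight elements, all smaller than $n$.*

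In particular, the paper contributes the following:

- We show that Francis's algorithm cannot be extended to all queries, and that determinacy of regular path queries is undecidable over a one-letter alphabet.
- We prove a completion lemma, which reduces the construction of a counterexample to checking a small family of pairs of nodes.
- We translate context-free languages into instances in a way that characterizes both versions of determinacy (Theorem 17). This yields an instance on which the two versions differ.

**Related Work.** Determinacy for regular path queries was posed by Calvanese et al. [2]. Afrati's result was extended by Pasailă [14] to conjunctive queries with path views. Francis [5] recently obtained decidability under semantics in which views return entire walks; we use the classical semantics, in which they return endpoints. Francis, Segoufin, and Sirangelo [6] derived undecidability from context-free languages by allowing them as views. Our views are finite, so the grammar must be simulated.

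We use three existing ideas. The first is to superimpose two databases as one red-green graph, and to rule out a walk by extending it to a red answer to the query [7, 8, 9]. The second is to read the productions of a grammar as Horn rules on edges [3], whose closure is then described by walks spelling words of the grammar; see Lyon and Ostropolski-Nalewaja [12] for a general treatment. The third is Hartmanis's description of faulty computations by context-free languages [11].

**Organization of Paper.** Section 2 explains the construction informally. Section 3 fixes definitions and provides the undecidable problem that we start from. Section 4 proves the completion lemma. Section 5 gives the translation and proves Theorem 1, and Section 6 applies it to an example. Section 7 lists some remaining questions.

## 2 Overview of our Approach

Suppose that two databases, one green and one red, have the same views. Suppose also that a green walk of length $n$ leads from $a$ to $b$, but no red one does. We explain what this forces, and what makes it hard to control.

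**Views as Rules.** A view $\{k,k'\}$ says that a green walk of length $k$ from $x$ to $y$ is accompanied by a red walk of length $k$ or $k'$. The first option is excluded if red walks lead from $a$ to $x$ and from $y$ to $b$ with total length $n-k$. At such a pair the view acts as the Horn rule "green $k$ implies red $k'$". We represent grammar symbols by lengths and simulate productions by such rules. The walks needed to exclude options must themselves be forced, and the first views of our construction do this.

**Unintended Applications.** Without labels, a view applies to every stretch of a walk, including stretches that begin or end inside the code of a symbol. We therefore put lengths close to $n$ into every view. For most pairs we can add a walk of such a length in both colors, which satisfies the view at no cost. This fails only if the new walk would lie on a walk of length exactly $n$ from $a$ to $b$. We call the remaining pairs *tight*. Putting two lengths close to $n$ into a view leaves so few tight pairs that we can list them.

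**Commutativity.** A length does not record the order of its summands, so simulating $A\to XY$ also simulates $A\to YX$. We use grammars closed under this swap, and insert separators so that the swapped productions do no harm.

## 3 Views and Grammars

Section 3.1 restates non-determinacy as the existence of a red-green graph. Section 3.2 introduces the grammars that we simulate.

### 3.1 Determinacy and Counterexamples

**Definition 2 (Determinacy).** A *database* is a directed graph $D=(N,E)$, and $E^k$ is the set of pairs joined by a walk of length $k$. A *view* is a finite nonempty set $S$ of positive integers, with value $S(D)=\bigcup_{k\in S}E^k$. A finite set $\mathcal V$ of views *determines* $n$ if $E_1^n=E_2^n$ for all databases $D_1,D_2$ that satisfy $S(D_1)=S(D_2)$ for every $S\in\mathcal V$. It *finitely determines* $n$ if this holds for all finite $D_1,D_2$.

A *red-green graph* is a directed graph in which each edge is red, green, or both. A walk has a color if all its edges have that color, and is then *monochromatic*. We write $x\xrightarrow{k}_{\mathsf r}y$ if there is a red walk of length $k$ from $x$ to $y$, and likewise $x\xrightarrow{k}_{\mathsf g}y$. Walks whose color is not mentioned may use any edges.

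**Definition 3 (Counterexample).** The colors *agree on $S$ at $(x,y)$* if walks from $x$ to $y$ with length in $S$ exist in both colors or in neither. A *counterexample* to $(\mathcal V,n)$ is a red-green graph with nodes $a,b$ such that the colors agree on every $S\in\mathcal V$ at every pair, and $a\xrightarrow{n}_{\mathsf g}b$ holds while $a\xrightarrow{n}_{\mathsf r}b$ fails.

By superimposing two databases, we see that $\mathcal V$ determines $n$ iff there is no counterexample. Similarly, it finitely determines $n$ iff there is no finite one.

### 3.2 Symmetric Grammars

**Definition 4 (Symmetric Grammar).** A *symmetric grammar* is a context-free grammar with terminals $\Sigma\cup\{\rho\}$, where $\rho\notin\Sigma$, and with distinguished nonterminals $W$ and $F$, such that:

1. each production has the form $A\to X$ or $A\to XY$ for symbols $X,Y$;
2. if $A\to XY$ is a production, then so is $A\to YX$;
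3. the productions of $W$ are $W\to\rho$ and, for $\sigma\in\Sigma$, $W\to\sigma W$ and $W\to W\sigma$.

An infinite word in $\rho\Sigma^\omega$ is *safe* if $F$ derives none of its factors.

The words derived from any symbol are closed under reversal, and $W$ derives exactly $\Sigma^*\rho\Sigma^*$. We say that an infinite word *avoids* a language $L$ if none of its prefixes lies in $L$.

**Lemma 5.** *From a context-free grammar for $L\subseteq\{0,1\}^+$ one can compute a symmetric grammar with $\Sigma=\{0,1,\sharp,\flat\}$ whose safe words are exactly the words*
$$\rho\,\sharp\flat\,c_1\,\sharp\flat\,c_2\,\sharp\flat\,c_3\cdots \tag{1}$$
*such that $c_1c_2\cdots\in\{0,1\}^\omega$ avoids $L$. Each nonterminal has at most five right-hand sides, up to order.*

*Proof.* Call a word of the form (1), with arbitrary bits, *well-formed*. Take a grammar for $L$ in Chomsky normal form with start symbol $Z$. We define the following *forward* productions:

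- $A\to c$ for each original production $A\to c$, and $A\to B^\sharp C^\flat$ for each original production $A\to BC$;
- $B^\sharp\to B\sharp$ and $B^\flat\to\flat B$ for each original nonterminal $B$, and $\rho^\sharp\to\rho\sharp$;
- $J_0\to\rho\mid J_20\mid J_21$, $\;J_1\to J_0\sharp$, and $J_2\to J_1\flat$;
- $F\to\rho^\sharp Z^\flat$, $\;F\to J_0\sigma$ for $\sigma\ne\sharp$, $\;F\to J_1\sigma$ for $\sigma\neq\flat$, and $F\to J_2\sharp\mid J_2\flat$.

With these, $F$ derives two kinds of words. The first are the words $\rho\sharp\flat c_1\cdots\sharp\flat c_k$ with $c_1\cdots c_k\in L$. The second are the words that follow the pattern (1) up to their last letter and violate it there. Now add all swapped productions and the productions of $W$. Words that are not well-formed are then unsafe.

We claim that a derivation from $F$ of a factor of a well-formed word uses no swapped production. Otherwise, consider a lowest use of one. Its two children derive their words by forward productions. At the boundary between these words, the swapped production $A\to C^\flat B^\sharp$ puts a bit before a bit. The production $B^\sharp\to\sharp B$ puts $\sharp$ before a bit, and $B^\flat\to B\flat$ puts a bit before $\flat$. All other swapped productions put a letter before $\rho$. None of these pairs occurs in a well-formed word, which proves the claim. The safe words are therefore as stated.

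Finally, suppose that a nonterminal $A$ has more than five right-hand sides up to order. Move all but one of them, together with their swaps, to a fresh nonterminal $A'$, add $A\to A'$, and repeat. This does not change the derived words and does not affect $W$. ∎

**Lemma 6.** *From a deterministic Turing machine $\mathfrak M$ one can compute a context-free grammar for a language $L\subseteq\{0,1\}^+$ such that:*

1. *some infinite word avoids $L$ iff $\mathfrak M$ does not accept the empty input;*
2. *some ultimately periodic word avoids $L$ iff $\mathfrak M$ rejects the empty input.*

*Proof.* We follow the standard construction [11]. We may assume that $\mathfrak M$ has one tape, halts only by accepting or rejecting, and counts its steps, so that no configuration recurs before it halts. Regard a rejecting configuration as its own successor, and an accepting one as having none.

Let $\gamma_0,\gamma_1,\ldots$ be the run on the empty input. Its *history* is the word $\gamma_0;\gamma_1^R;\gamma_2;\gamma_3^R;\cdots$, where $R$ denotes reversal and letters are coded by binary blocks of a fixed length. The history is infinite iff $\mathfrak M$ does not accept, and it is ultimately periodic iff $\mathfrak M$ rejects.

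Let $L$ be the language of a pushdown automaton that accepts on detecting one of the following faults:

- a block codes no letter;
- the input deviates from "$\gamma_0;$" at its beginning;
- a segment ending in a semicolon is an accepting configuration;
- the input after such a segment deviates from the successor configuration, written in the opposite direction and followed by a semicolon.

For the last test, the automaton guesses the segment, pushes it, and compares while popping. It keeps the direction in its finite control. By induction on the segments, an infinite word avoids $L$ iff it is the history. ∎

## 4 Tight Pairs and Completion

We now show that agreement need only be checked at a few pairs, provided that every view contains a length close to $n$.

Fix $d$ with $n>2d+1$. Call a length $k$ *high* if $n-d\le k\le n$, and *low* if $k<n-2d$. Let $I=\{0,\ldots,d\}$, and write $U\oplus i=(U+i)\cap I$. In a red-green graph with nodes $a,b$, we define
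$$P(x)=\{i\in I:\text{some walk from $a$ to $x$ has length } i\},$$
$$Q(y)=\{j\in I:\text{some walk from $y$ to $b$ has length } j\}.$$

**Definition 7 (Tight Pair).** A pair $(x,y)$ is *$S$-tight* if $n-k\in P(x)+Q(y)$ for every high $k\in S$.

**Lemma 8 (Completion).** *Suppose that every view in $\mathcal V$ consists of high and low lengths and contains a high one. Let $\mathcal K$ be a red-green graph in which $a\xrightarrow{n}_{\mathsf g}b$ holds and $a\xrightarrow{n}_{\mathsf r}b$ fails. If the colors agree on each $S\in\mathcal V$ at all $S$-tight pairs of $\mathcal K$, then $\mathcal K$ extends to a counterexample, which is finite if $\mathcal K$ is.*

*Proof.* Let $\mathcal P$ consist of the sets $P(x)\oplus i$, and $\mathcal Q$ of the sets $Q(x)\oplus i$, for $x$ in $\mathcal K$ and $i\ge0$. Both families contain $\emptyset$.

For all $U\in\mathcal P$, $V\in\mathcal Q$, and $\delta\in I\setminus(U+V)$, add a *detour*: a path on new nodes $v_1,\ldots,v_\ell$, where $\ell=n-\delta-1$. Assign
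$$P(v_i)=U\oplus i,\qquad Q(v_i)=V\oplus(\ell+1-i).$$
Add an *entry edge* $x\to v_1$ for every old or new node $x$ with $P(x)=U$. Add an *exit edge* $v_\ell\to y$ for every old or new node $y$ with $Q(y)=V$. All new edges have both colors. Only finitely many nodes are added.

First, $P$ and $Q$ keep their meaning in the extended graph. Since $\ell>d$, we have $P(v_\ell)=Q(v_1)=\emptyset$, so every edge $x\to y$ satisfies $P(x)\oplus1\subseteq P(y)$. Hence $P(x)$ contains the length of every walk of length at most $d$ from $a$ to $x$. Conversely, every element of $P(x)$ is such a length. This is clear for old nodes, and follows for detours that have an entry edge from an old node. Every nonempty $U\in\mathcal P$ equals $P(x')$ for a node $x'$ of one of these two kinds, so it follows for all detours. The argument for $Q$ is symmetric.

Second, we prove the following claim.

> $(*)$ A walk from $a$ to $b$ through a new node has length at least $n-d$ and different from $n$.

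Only exit edges lead from new nodes to old ones, so the walk visits the last node of a detour. At the first such visit it has used no exit edge. It has therefore just taken an entry edge $x\to v_1$ and traversed the whole detour. Let $y$ be the next node, $i$ the length of the walk up to $x$, and $j$ its length from $y$ on.

The total length is $i+(n-\delta)+j\ge n-d$. If it equals $n$, then $i+j=\delta$, so $i\in P(x)=U$ and $j\in Q(y)$. As $Q(y)\ne\emptyset$, the node $y$ is not the first node of a detour. Thus $v_\ell\to y$ is an exit edge and $Q(y)=V$. This contradicts $\delta\notin U+V$ and proves $(*)$.

By $(*)$, there is still no red walk of length $n$ from $a$ to $b$. Now take $S\in\mathcal V$ and any pair $(x,y)$. If the pair is not $S$-tight, then a detour provides a walk in both colors whose length is a high element of $S$.

If it is $S$-tight, consider a monochromatic walk from $x$ to $y$ of length $k\in S$. It extends to a walk from $a$ to $b$, of length $n$ if $k$ is high, and of length less than $n-d$ if $k$ is low. By $(*)$, it lies in $\mathcal K$. The pair is $S$-tight in $\mathcal K$, so the hypothesis provides a walk of the other color. ∎

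## 5 Translating Grammars into Views

Fix a symmetric grammar with set $\mathcal N$ of nonterminals, and put $\Lambda=\Sigma\cup\{\rho\}\cup\mathcal N$. Section 5.1 defines an instance $(\mathcal V,n)$. Sections 5.2 and 5.3 show that it has a counterexample exactly when the grammar has a safe word. Section 5.4 draws the consequences.

### 5.1 The Views

Take the symbols of $\Lambda$, a copy $\hat A$ of each $A\in\mathcal N$, and three further symbols $\alpha,\kappa,\tau$. List them as $X_0,\ldots,X_{m-1}$, and identify $X_i$ with its *code* $1000(2\cdot3^m+3^i)$. Put
$$n=1000\cdot3^{m+3}+501.$$
Then $n\equiv1\pmod4$, and every sum of two codes is less than $n/4$.

**Observation 9.** *If a sum of one or two codes equals a sum of any number of codes, then the two sums have the same summands.*

Indeed, all codes lie in $[2z,3z)$ for $z=1000\cdot3^m$, so the numbers of summands agree. The digits in base three then identify the summands.

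For a right-hand side $\omega$, let $\|\omega\|$ be the sum of its codes. We define two sets of *banned lengths*:
$$B_{\mathsf g}=\{X,\;X+Y:X,Y\in\Lambda\},\qquad B_{\mathsf r}=\{\alpha,\;\tau,\;\alpha+\tau,\;F\}\cup\{\hat A:A\in\mathcal N\}.$$
For a color $\chi$, let $B^*_\chi=\{n-k-\iota:k\in B_\chi,\ \iota\in\{0,1,11,12\}\}$. Finally, put
$$T=\{4,\,8,\,\tau,\,n-1-\kappa\},\qquad K_{\mathsf r}=\{2,12,13,52,53,\kappa\}\cup B^*_{\mathsf r},\qquad K_{\mathsf g}=B^*_{\mathsf g}.$$

**Definition 10 (Views of a Grammar).** The set $\mathcal V$ consists of the following views.

- **Type 0.** $\{n-\delta\}$ for $\delta\in\{1,5,9,13,53\}$.
- **Type 1.** $\{n-2,\,t\}$ for $t\in T$.
- **Type 2.** $\{n-5,n-9,1,e\}$ for $e\in K_{\mathsf r}$, and $\{n-5,n-9,\kappa,e\}$ for $e\in K_{\mathsf g}$.
- **Type 3.** $\{n-13,n-53\}\cup S^\circ$, where $S^\circ$ is one of the following:
  - (a) $\{1,\alpha\}$;
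  - (b) $\{\alpha\}\cup\{1+\sigma:\sigma\in\Sigma\}$;
  - (c) $\{1+\tau,\ \alpha+\tau,\ 1+\rho\}$;
  - (d) $\{\beta\}$, $\{\tau,\beta\}$, or $\{W,\beta\}$, for $\beta\in\{11,51\}$;
  - (e) $\{W,\ n-54\}$;
  - (f) $\{\hat A\}\cup\{\|\omega\|:A\to\omega\text{ is a production}\}$ or $\{\hat A,A\}$, for $A\in\mathcal N$.

Types 0–2 force the walks that exclude banned lengths. In type 3, (c) starts an infinite word, (a) and (b) extend it, and (d) and (e) prepare each new position. The views (f) apply the productions.

### 5.2 From Counterexamples to Safe Words

Fix a counterexample with nodes $a,b$. Call $x$ *near* if there is a red edge from $a$ to $x$. By the views of type 0, the lengths $n-1$, $n-5$, $n-9$, $n-13$, and $n-53$ occur at any pair in both colors or in neither. In particular:
$$\text{no near node } x \text{ satisfies } x\xrightarrow{n-1}_{\mathsf g}b. \tag{2}$$

Let $s$ be the node before $b$ on a green walk of length $n$ from $a$. Then $a\xrightarrow{n-1}_{\mathsf r}s$, so some near node $o$ satisfies $o\xrightarrow{n-2}_{\mathsf r}s$. By (2), $o\xrightarrow{n-2}_{\mathsf g}s$ fails. The views of type 1 therefore give
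$$o\xrightarrow{t}_{\mathsf g}s\qquad\text{for all }t\in T.$$

Now consider the pair $(s,b)$. Since $4,8,n-1-\kappa\in T$, statement (2) excludes green walks of lengths $n-5$, $n-9$, and $\kappa$. Red walks of lengths $n-5$ and $n-9$ are then excluded too. A red edge is excluded because $a\xrightarrow{n-1}_{\mathsf r}s$.

We apply the views of type 2, first to the green edge from $s$ to $b$ and then to the resulting red walk of length $\kappa$. This gives
$$s\xrightarrow{e}_{\mathsf r}b\quad(e\in K_{\mathsf r}),\qquad s\xrightarrow{e}_{\mathsf g}b\quad(e\in K_{\mathsf g}).$$

Call $y$ *anchored* if $y=s$, or if walks of lengths 11 and 51 lead from $y$ to $s$ in both colors.

**Lemma 11.** *Let $y$ be anchored, and let $x$ be $a$ or a near node.*

1. *No monochromatic walk from $x$ to $y$ has length $n-13$ or $n-53$. Hence the colors agree at $(x,y)$ on every set $S^\circ$ in (a)–(f).*
2. *No red walk from $x$ to $y$ has a length in $B_{\mathsf r}$.*
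3. *If $x$ is near, then no green walk from $x$ to $y$ has a length in $B_{\mathsf g}$.*

*Proof.* For (1), let $\delta\in\{13,53\}$. A monochromatic walk of length $n-\delta$ would exist in both colors. We have $y\xrightarrow{\delta}_{\mathsf r}b$, either directly or via $y\xrightarrow{\delta-2}_{\mathsf r}s\xrightarrow{2}_{\mathsf r}b$. This settles the case $x=a$. If $x$ is near and $y=s$, we obtain $a\xrightarrow{n}_{\mathsf r}b$ from $s\xrightarrow{\delta-1}_{\mathsf r}b$. If $x$ is near and $y\neq s$, then $y\xrightarrow{\delta-2}_{\mathsf g}s\xrightarrow{1}_{\mathsf g}b$ leads to a contradiction with (2).

For (2) and (3), let $i=0$ if $x=a$ and $i=1$ otherwise. Let $j=0$ if $y=s$ and $j=11$ otherwise. Suppose that a walk of color $\chi$ and length $k\in B_\chi$ leads from $x$ to $y$. Continue it in the same color by $j$ steps to $s$, and by $n-k-i-j$ steps to $b$. In red this gives $a\xrightarrow{n}_{\mathsf r}b$. In green, with $i=1$, it contradicts (2). ∎

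**Proposition 12.** *If $(\mathcal V,n)$ has a counterexample, then there is a safe word. If it has a finite counterexample, then there is an ultimately periodic safe word.*

*Proof.* We apply the sets (a)–(f) by Lemma 11(1), and discard banned lengths by Lemma 11(2) and (3).

Applying (d) to $o\xrightarrow{\tau}_{\mathsf g}s$ gives walks of lengths 11 and 51, first in red and then in green. So $o$ is anchored. By (a), a green walk of length 1 or $\alpha$ leads from $a$ to $o$. Hence one of length $1+\tau$ or $\alpha+\tau$ leads from $a$ to $s$.

We apply (c) at $(a,s)$. The red length $\alpha+\tau$ is banned. The red length $1+\tau$ would give a red walk of length $\tau$ from a near node to $s$, which is also banned. So there is a near node $x_1$ with $x_1\xrightarrow{\rho}_{\mathsf r}s$. Put $x_0=s$ and $\sigma_1=\rho$.

Suppose that we have near nodes $x_1,\ldots,x_j$ and letters $\sigma_2,\ldots,\sigma_j\in\Sigma$ with $x_i\xrightarrow{\sigma_i}_{\mathsf r}x_{i-1}$ for $1\le i\le j$, and that $x_0,\ldots,x_{j-1}$ are anchored. We claim that, for $0\le i<l\le j$ and $X\in\Lambda$,
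$$\text{if } X \text{ derives } \sigma_l\cdots\sigma_{i+1},\text{ then } x_l\xrightarrow{X}_{\mathsf r}x_i. \tag{3}$$
We argue by induction on the derivation; terminals are immediate. If the derivation starts with $A\to\omega$, then the induction hypothesis gives $x_l\xrightarrow{\|\omega\|}_{\mathsf r}x_i$. In the first set of (f), all lengths other than $\hat A$ are banned in green, so $x_l\xrightarrow{\hat A}_{\mathsf g}x_i$. In the second set, $\hat A$ is banned in red, so $x_l\xrightarrow{A}_{\mathsf r}x_i$. This proves (3).

Since $F$ is banned in red, (3) shows that $F$ derives no factor of $\sigma_j\cdots\sigma_1$. It also gives $x_j\xrightarrow{W}_{\mathsf r}s$. As $W$ is banned in green, (d) shows that $x_j$ is anchored, and (e) gives $x_j\xrightarrow{n-54}_{\mathsf g}s$.

A green edge from $a$ to $x_j$ would now give $a\xrightarrow{n-53}_{\mathsf g}s$, contrary to Lemma 11(1). So (a) gives $a\xrightarrow{\alpha}_{\mathsf g}x_j$. As $\alpha$ is banned in red, (b) gives a letter $\sigma_{j+1}\in\Sigma$ and a near node $x_{j+1}$ with $x_{j+1}\xrightarrow{\sigma_{j+1}}_{\mathsf r}x_j$.

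Continuing in this way, we obtain a safe word $\sigma_1\sigma_2\cdots$. For $j\geq1$ we may choose $(\sigma_{j+1},x_{j+1})$ as a function of the node $x_j$ alone. If the counterexample is finite, the word is then ultimately periodic. ∎

### 5.3 From Safe Words to Counterexamples

Fix a safe word $\sigma_1\sigma_2\cdots$. We build a graph $\mathcal K$ from a *spine* and two *wings*, and apply Lemma 8 with $d=54$. Every view consists of high and low lengths and contains a high one.

**The Spine.** Let $\varepsilon_i=1,0,-1,0$ for $i\equiv0,1,2,3\pmod4$, respectively. Consider the nodes $(i,h)$ with *level* $0\le i\le n$ and $h\in\mathbb Z$. An edge from $(i,h)$ to $(i+1,h')$ is red if $h'\le h$, and green if $h'\le h+\varepsilon_i$; there are no other edges. Put $a=(0,0)$ and $b=(n,1)$. The spine is the finite subgraph on the nodes that lie on walks from $a$ to $b$.

For nodes $(i,h)$ and $(j,h')$ of the spine with $i<j$, a red walk joins them iff $h'\le h$. A green walk joins them iff $h'\le h+\varepsilon_i+\cdots+\varepsilon_{j-1}$. This has three consequences.

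- **(S1)** There is a green walk from $a$ to $b$, of length $n$, and no red one.
- **(S2)** A length divisible by four occurs at any pair in both colors or in neither.
- **(S3)** The same holds for the length $n-2$, except at the pairs $((1,h),(n-1,h))$ with $h\in\{0,1\}$, where it occurs only in red.

For (S3), note that the sum of the $\varepsilon_i$ is $0$ if the walk starts at level 0 or 2, and is $-1$ if it starts at level 1. Moreover, $h\le1$ on level 1 and $h'\ge0$ on level $n-1$.

Put $o=(1,0)$ and $s=(n-1,0)$. The edge $a\to o$ has both colors, and the edge $s\to b$ is only green. The map $(i,h)\mapsto(n-i,1-h)$ reverses the spine and preserves colors. It exchanges the two exceptional pairs in (S3).

**The Wing.** Take new nodes $x_1,x_2,\ldots$, put $x_0=s$, and draw an auxiliary *arc* labeled $\sigma_j$ from $x_j$ to $x_{j-1}$. If the word is ultimately periodic, choose $j_0\geq2$ and a period $\pi$ valid from $j_0$ on, and identify $x_{j+\pi}$ with $x_j$ for $j\ge j_0$. Let $M$ be the resulting set of new nodes. Every node of $M\cup\{s\}$ has exactly one incoming arc, and every walk along arcs spells the reversal of a factor of the safe word.

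The *hubs* are $a,o,s,b$ and the nodes of $M$. A *$k$-link* is a path of length $k$ between hubs whose interior nodes are fresh. The wing contains the links in Figure 2, where $x\in M$. The links $a\to o$ and $s\to b$ of length 1 are the edges of the spine.

| From | To | Green only | Red only | Both colors |
|---|---|---|---|---|
| $a$ | $o$ | | | $1$ |
| $a$ | $x$ | $\alpha$ | $1$ | |
| $o$ | $s$ | $11$, $51$, all $t\in T$ | $11$, $51$ | |
| $x$ | $s$ | $11$, $51$, $n-54$ | $11$, $51$ | |
| $s$ | $b$ | $1$, all $e\in K_{\mathsf g}$ | all $e\in K_{\mathsf r}\setminus\{2,12,52\}$ | $2$, $12$, $52$ |

*Figure 2. Lengths of the links that do not depend on the arcs.*

In addition, each arc labeled $\sigma$ becomes a red $\sigma$-link. Whenever a walk along arcs from $x$ to $y$ spells a word derived from $A\in\mathcal N$, we include a red $A$-link and a green $\hat A$-link from $x$ to $y$. The following facts are immediate.

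- **(L1)** There is an $A$-link from $x$ to $y$ iff, for some production $A\to\omega$, links with the codes of $\omega$ lead from $x$ to $y$. By symmetry of the grammar, their order is irrelevant.
- **(L2)** There is no $F$-link. The $W$-links lead from each node of $M$ to $s$, and nowhere else.

We finish the wing by adding fresh paths called *twins*.

- Let $p$ be the last interior node of a link that ends in $M\cup\{s\}$, and let $\chi$ be the color of this link. For each low $k$ such that the links contain a walk of color $\chi$ and length $k$ from $a$ to $p$, add a path of length $k$ and of the other color from $a$ to $p$.
- For $t\in T$, let $q$ be the first interior node of the $t$-link from $o$ to $s$. Add a red path of length $t$ from $q$ to $b$.

Each twin has low length and doubles a twin-free walk with the same ends, the same length, and the other color. The only edge leaving $p$, and the only edge entering $q$, do not have the color of the twin. No edge enters $a$ or leaves $b$. Hence:

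- **(L3)** A monochromatic walk that uses an edge of a twin stays inside that twin.

**The Graph $\mathcal K$.** We take the spine, the wing, and a mirror image of the wing. The mirror image has all edges reversed and is attached along the map $(i,h)\mapsto(n-i,1-h)$. The graph $\mathcal K$ is finite if the safe word is ultimately periodic.

A walk from $a$ to $b$ that uses a spine edge between levels 1 and $n-1$ must traverse all these levels. Thus every walk from $a$ to $b$ of length at most $n$ lies in the spine or in one of the wings.

We next examine the wing. Each link is *small* (length at most 53), *coded* (its length is a code), or *large* (length greater than $n/2$). A twin-free walk from $a$ to $b$ has at most three small links, of total length at most $105$. If it has no large link, its length modulo 1000 is this total.

**Lemma 13.** *In a walk of length $n$ from $a$ to $b$ in the wing, every monochromatic subwalk of high length is an $(n-54)$-link.*

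*Proof.* By (L3), the subwalk uses no twin. After replacing twins by the walks that they double, we may assume that the whole walk is twin-free. Since $n\equiv501\pmod{1000}$, it has exactly one large link.

If this is an $(n-54)$-link, then it is preceded by the red edge from $a$ and followed by the red 53-link. The claim follows.

If it is the green $(n-1-\kappa)$-link, then it is followed by the red $\kappa$-link.

Otherwise, it has a color $\chi$ and length $n-k-\iota$ with $k\in B_\chi$. The other links have total length $k+\iota$. By Observation 9, the coded ones among them correspond to the summands of $k$. By (L2), the case $\chi=\mathsf r$ and $k=F$ does not arise. In all other cases these links have the color opposite to $\chi$.

So, in the last two cases, the walk contains at least 1000 edges that are only red and at least 1000 that are only green. It has no monochromatic subwalk of high length. ∎

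**Lemma 14.** *Let a walk of positive length lead from $x$ to $y$ in the wing, and compute $P$ and $Q$ in the wing.*

1. *If $5,9\in P(x)+Q(y)$, then $(x,y)$ is $(a,o)$ or $(s,b)$.*
2. *If $13,53\in P(x)+Q(y)$, then one of the following holds:*
   - *(i) $y\in M\cup\{o,s\}$, and $x$ is $a$ or a successor of $a$;*
   - *(ii) $x=a$, and $y$ is the last interior node of a link ending in $M\cup\{s\}$;*
   - *(iii) the walk is a link from $s$ to $b$ with its first or last edge removed.*

*Proof.* Twins do not change the lengths of walks between the other nodes. At the hubs we therefore have $P(a)=Q(b)=\{0\}$ and the following values.

| Hub | $P$ | $Q$ |
|---|---|---|
| in $M$ | $1$ | $12,13,23,24,52,53$ |
| $o$ | $1$ | $5,6,9,10,12,13,16,17,20,21,23,24,52,53$ |
| $s$ | $5,9,12,52$ | $1,2,12,13,52,53$ |

Let $h$ be the hub reached by following the link or twin of $x$ backwards, and let $u$ be the number of steps taken. Define $h'$ and $v$ similarly by going forwards from $y$. For a hub, we take the node itself and zero steps. Then $h\ne b$, $h'\neq a$, and
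$$P(x)=P(h)\oplus u,\qquad Q(y)=Q(h')\oplus v.$$

For (1), suppose first that $h=s$. Then $5\in P(x)+Q(y)$ forces $x=s$ and $y=b$. Otherwise $P(x)$ has one element, so $Q(h')$ contains two numbers that are at most 9 and differ by 4. This forces $h'=o$. The only edge into $o$ comes from $a$, so $(x,y)=(a,o)$.

For (2), the condition $13\in P(x)+Q(y)$ gives $u+v\le13$. Write $53=u+i+j+v$ with $i\in P(h)$ and $j\in Q(h')$. Since $13+12+24<53$, either $j\ge52$ or $i=52$.

In the first case, $h'\in M\cup\{o,s\}$ and $(u+i)+v\le1$. This gives (i) if $v=0$, and (ii) if $v=1$. In the second case, $h=s$ and $u+(j+v)=1$, which gives (iii). ∎

**Lemma 15.** *In $\mathcal K$, the colors agree on each $S\in\mathcal V$ at every $S$-tight pair.*

*Proof.* Let $(x,y)$ be $S$-tight, and let $\xi$ be a monochromatic walk from $x$ to $y$ of length $k\in S$. We must find a walk of the other color with length in $S$. By tightness, $\xi$ extends to a walk from $a$ to $b$ of length $k+n-\max S\le n$.

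Suppose that this extension lies in the spine. Then $k=\max S$. Unless $S$ has type 1, the length $k$ is divisible by four, and (S2) applies. If $S=\{n-2,t\}$, then (S3) applies. At its two exceptional pairs, the red length $n-2$ is matched by the green $t$-link of a wing.

Otherwise, by symmetry, we may assume that the extension lies in the original wing. Walks of length at most 54 from $a$ to $x$, or from $y$ to $b$, also lie in this wing. So $P(x)$ and $Q(y)$ can be computed there.

If $k$ is high, then $\xi$ extends to a walk of length $n$ in the wing. By Lemma 13, it is a green $(n-54)$-link. Then $S$ is the view (e), and the red $W$-link in (L2) is the required walk.

It remains to treat low $k$. Views of type 0 have no low elements.

**Type 1.** Here $k=t\in T$, and $\xi$ lies on a walk of length $t+2$ from $a$ to $b$. We claim that the only twin-free walk of this length passes through $o$, takes the $t$-link to $s$, and ends with the green edge to $b$.

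For $t=4,8$, this can be read from Figure 2. For $t=\tau$, it follows from Observation 9. For $t=n-1-\kappa$, the walk has length $502$ modulo 1000, so it has exactly one large link. An $(n-54)$-link is too long. A link of length $n-k'-\iota$, with $k'$ banned, would make $\kappa$ a summand of $k'$ by Observation 9, which is impossible. So the large link is the $t$-link, and the claim follows.

Let $q$ and $p$ be the first and last interior nodes of the $t$-link. By the claim and (L3), $(x,y)$ is $(a,p)$, $(o,s)$, or $(q,b)$. At the first and third pairs, the length $t$ occurs in both colors because of the twins. At $(o,s)$, we have the green length $t$ and the red length $n-2$.

**Type 2.** By Lemma 14(1), the pair is $(a,o)$ or $(s,b)$. The only walk from $a$ to $o$ is an edge of both colors. At $(s,b)$, every view of type 2 contains the length of a green link and the length of a red link.

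**Type 3.** The low elements of these views are less than $n/2$ and are congruent to $0$, $1$, $11$, or $51$ modulo 1000. We go through the cases of Lemma 14(2).

In case (iii), $k+1$ is the length of a link from $s$ to $b$. The only possibilities are $2$, $12$, and $52$, and these links have both colors.

In case (ii), $\xi$ either has a twin or is itself a twin, by (L3). So the length $k$ occurs in both colors.

In case (i), $y$ is a hub other than $a$ and $b$, so $\xi$ is twin-free by (L3). It contains no large link. Also, $x$ is not the first interior node of an $\alpha$-link, since $k$ would then be congruent to $999$, $10$, or $50$. Thus $x$ is a hub. We use Observation 9 to identify the links of $\xi$.

Suppose that $x=a$. If $\xi$ starts with an $\alpha$-link, then $k=\alpha$; the length $\alpha+\tau$ cannot occur, because the $\tau$-link starts at $o$. Otherwise $k$ is congruent to $1$, $5$, $9$, $12$, or $52$, and so it is one of $1$, $1+\sigma$, $1+\rho$, and $1+\tau$. Hence $S$ comes from (a), (b), or (c), and there are three possibilities.

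- If $y=o$, then $\xi$ is an edge of both colors.
- If $y\in M$, then $S$ comes from (a) or (b). We have the green length $\alpha$ and the red length 1. We also have the red length $1+\sigma$, where $\sigma\in\Sigma$ labels the arc entering $y$.
- If $y=s$, then $S$ comes from (c). We have the green length $1+\tau$ through $o$, and the red length $1+\rho$ through $x_1$.

Finally, suppose that $x\in M\cup\{o\}$. Then $k\not\equiv1\pmod{1000}$ and $\xi$ contains no $\alpha$-link. So $S$ comes from (d), (e), or (f).

- In (d), the walk ends in $s$, and $\beta$-links from $x$ to $s$ exist in both colors.
- In (e), $\xi$ is a red $W$-link, which is matched by the green $(n-54)$-link.
- In (f), for either of the two sets, a green walk with length in the set exists iff there is an $\hat A$-link from $x$ to $y$. By (L1), a red one exists iff there is an $A$-link. These two links occur together.

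This covers all cases. ∎

**Proposition 16.** *If there is a safe word, then $(\mathcal V,n)$ has a counterexample. If there is an ultimately periodic safe word, then it has a finite counterexample.*

*Proof.* By (S1), $a\xrightarrow{n}_{\mathsf g}b$ holds in $\mathcal K$. A red walk of length $n$ from $a$ to $b$ would lie in the spine or in a wing, contrary to (S1) or Lemma 13. By Lemma 15, the remaining hypothesis of Lemma 8 holds, and that lemma gives the result. ∎

### 5.4 Undecidability

We can now combine the two directions.

**Theorem 17.** *From a context-free grammar for $L\subseteq\{0,1\}^+$ one can compute an instance $(\mathcal V,n)$ such that:*

1. *$\mathcal V$ determines $n$ iff no infinite word avoids $L$;*
2. *$\mathcal V$ finitely determines $n$ iff no ultimately periodic word avoids $L$.*

*Every view in $\mathcal V$ has at most eight elements, all smaller than $n$.*

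*Proof.* Apply Definition 10 to the grammar of Lemma 5. A word of the form (1) is ultimately periodic iff its sequence of bits is. So Propositions 12 and 16 give both equivalences. The views (b) have seven elements, the views (f) at most eight, and all others at most five. ∎

*Proof of Theorem 1.* Determinacy is the validity of a first-order sentence, so it belongs to $\Sigma^0_1$. Finite counterexamples can be enumerated, so finite determinacy belongs to $\Pi^0_1$.

Given a machine $\mathfrak M$, apply Lemma 6 and Theorem 17. The resulting instance is determined iff $\mathfrak M$ accepts the empty input. It is finitely determined iff $\mathfrak M$ does not reject the empty input. This proves both completeness claims. The inseparability claim follows because the accepting machines and the rejecting machines are recursively inseparable. ∎

## 6 Instantiating the Translation

We illustrate Theorem 17 with an instance that separates the two versions of determinacy. Consider the context-free language
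$$L=\{0,11,100\}\ \cup\ \{0,1\}^*\{10^i10^j1: j\le i\}\ \cup\ \{0,1\}^*\{10^i10^{i+2}: i\ge0\}.$$
An infinite word that avoids $L$ begins with $101$. After a block of $i$ zeros, its next block has more than $i$ and fewer than $i+2$ zeros. So the only such word is $1\,0\,1\,00\,1\,000\,1\cdots$, which is not ultimately periodic.

By Theorem 17, the views obtained from $L$ finitely determine the query but do not determine it. In this instance, the views and the query are as in Francis's setting, and every counterexample is infinite.

## 7 Concluding Remarks

We have shown that determinacy of a single path by finite unions of paths is undecidable on unlabeled graphs. For each set of views, Francis's algorithm leaves only finitely many queries untreated. Theorem 1 shows that no algorithm handles these exceptions for all sets of views. The hard queries need not be short: in our instances, the query is one step longer than the longest path in any view.

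Several questions remain. First, Afrati's theorem gives decidability for views with one length, while we use up to eight; the case of two lengths per view is a natural next step. Second, the number of our views grows with the grammar, and we do not know whether a bounded number suffices. Third, Francis obtains first-order rewritings for all sufficiently long determined queries. Our proof does not decide whether every finitely determined query in this setting has such a rewriting.

## References

[1] F. N. Afrati. Determinacy and query rewriting for conjunctive queries and views. *Theoretical Computer Science* 412(11), 2011.

[2] D. Calvanese, G. De Giacomo, M. Lenzerini, and M. Y. Vardi. Lossless regular views. *PODS*, 2002.

[3] L. Fariñas del Cerro and M. Penttonen. Grammar logics. *Logique et Analyse* 31, 1988.

[4] N. Francis. Asymptotic determinacy of path queries using union-of-paths views. *Theory of Computing Systems* 61(1):156–190, 2017. Conference version in *ICDT*, 2015.

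[5] N. Francis. View-based query determinacy for walk-based semantics. *ICDT*, 2026.

[6] N. Francis, L. Segoufin, and C. Sirangelo. Datalog rewritings of regular path queries using views. *Logical Methods in Computer Science* 11(4:14), 2015.

[7] G. Głuch, J. Marcinkowski, and P. Ostropolski-Nalewaja. Can one escape red chains? Regular path queries determinacy is undecidable. *LICS*, 2018.

[8] G. Głuch, J. Marcinkowski, and P. Ostropolski-Nalewaja. The first order truth behind undecidability of regular path queries determinacy. *ICDT*, 2019. arXiv:1808.07767.

[9] T. Gogacz and J. Marcinkowski. The hunt for a red spider: conjunctive query determinacy is undecidable. *LICS*, 2015.

[10] T. Gogacz and J. Marcinkowski. Red spider meets a rainworm: conjunctive query finite determinacy is undecidable. *PODS*, 2016.

[11] J. Hartmanis. Context-free languages and Turing machine computations. *Proceedings of Symposia in Applied Mathematics* 19, 1967.

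[12] T. S. Lyon and P. Ostropolski-Nalewaja. Foundations for an abstract proof theory in the context of Horn rules. arXiv:2304.05697.

[13] A. Nash, L. Segoufin, and V. Vianu. Views and queries: determinacy and rewriting. *ACM Transactions on Database Systems* 35(3), 2010.

[14] D. Pasailă. Conjunctive queries determinacy and rewriting. *ICDT*, 2011.
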